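\documentclass{amsproc}
\usepackage{amssymb,ytableau,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{problem*}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\legendre}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Short Proofs for Cyclic Characters]{Short Proofs for the Cyclic Characters of Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20C15, 20C30, 05E10}
\keywords{Cyclic characters, alternating groups, invariant vectors, Young symmetrizers, rook tours}

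\begin{abstract}
Amrutha P, Prasad and Velmurugan S found a formula for the eigenvalue multiplicities of an even permutation in an irreducible representation of the alternating group.
We derive their formula from one polynomial congruence, which is proved by evaluating both sides at roots of unity.
We also give a short proof of their classification of the cases where $1$ is not an eigenvalue.
This proof is based on rook tours of Young diagrams.
It needs no character estimates, no computer calculations, and no prior classification for symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article gives new proofs of the two main theorems of Amrutha P, Prasad and Velmurugan S~\cite{APV}.
Section~\ref{sec:problem} poses the problem that they solve, and Section~\ref{sec:earlier} reviews earlier work.
The theorems are stated in Section~\ref{sec:results}, and the old and new proofs are compared in Section~\ref{sec:comparison}.

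\subsection{Eigenvalues and Invariant Vectors}\label{sec:problem}
All representations are complex, and $\zeta_m$ is a fixed primitive $m$th root of unity.
\begin{problem*}
Let $w$ be an element of order $m$ in a finite group $G$, and let $V$ be an irreducible representation of $G$.
How many times does $\zeta_m^i$ occur as an eigenvalue of $w$ in $V$?
In particular, when does $w$ fix a non-zero vector of $V$?
\end{problem*}
The first question amounts to decomposing the \emph{cyclic characters} of $G$, those induced from linear characters of cyclic subgroups.

\subsection{Earlier Work}\label{sec:earlier}
For $S_n$, Stembridge~\cite{Stembridge} answered the first question by counting standard tableaux.
Deciding when the count is positive is a separate matter.
For $n$-cycles, Klyachko~\cite{Klyachko} did this for primitive $n$th roots of unity.
Swanson~\cite{Swanson}, and independently Yang and Staroletov~\cite{YS}, did it for all roots of unity by estimating characters.
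Velmurugan~\cite{Velmurugan} later replaced the estimates by an argument with wreath products.
The second question was answered for $S_n$ in~\cite{elementwise}, using Swanson's theorem, a long case analysis with Littlewood--Richardson tableaux, and computer calculations.

For $A_n$, both questions were answered in~\cite{APV}.
Staroletov~\cite{Staroletov} has since found the set of eigenvalues of every element of $S_n$ and $A_n$ in every irreducible representation.
His result includes Theorem~C below.
Its proof also combines the earlier results on cycles with a Littlewood--Richardson case analysis.

\subsection{Main Results}\label{sec:results}
Let $n\geq 2$.
For $\lambda\vdash n$, write $V_\lambda$ for the corresponding irreducible representation of $S_n$, and $\lambda'$ for the conjugate partition.
On restriction to $A_n$, $V_\lambda$ stays irreducible if $\lambda\neq\lambda'$, and splits as $V_\lambda^+\oplus V_\lambda^-$ if $\lambda=\lambda'$.
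If $\mu$ has distinct odd parts, $\phi(\mu)$ is the self-conjugate partition whose diagonal hook lengths are the parts of $\mu$.

\begin{notation*}
Let $w$ have cycle type $\mu$ and order $m$, and let $M$ be the product of the parts of $\mu$.
Let $a^\lambda_{\mu,i}$ be the dimension of the $\zeta_m^i$-eigenspace of $w$ in $V_\lambda$.
The integers $m$ and $M$ have the same prime divisors $p_1,\dotsc,p_r$.
Number them so that $p_1,\dotsc,p_s$ are the ones with odd exponent in $M$.
Define $f_j$ and $d_j$ by $m=\prod_j p_j^{f_j}$ and $\gcd(i,m)=\prod_j p_j^{d_j}$, and put
\[
K=\sqrt{M/(p_1\dotsm p_s)}\in\mathbb Z.
\]
\end{notation*}

The theorems keep the labels they have in~\cite{APV}.

\begin{theoremA}
Let $w\in A_n$ have cycle type $\mu$, and let $V$ be an irreducible representation of $A_n$.
The $\zeta_m^i$-eigenspace of $w$ in $V$ has the following dimension.
\begin{enumerate}[1.]
\item If $V=V_\lambda$ with $\lambda\neq\lambda'$, it is $a^\lambda_{\mu,i}$.
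\item If $\mu$ has distinct odd parts, $V=V_\lambda^\pm$ with $\lambda=\phi(\mu)$, and
\begin{equation}\label{eq:support}
d_j=f_j-1\ \text{ for } j\leq s,\qquad d_j\in\{f_j-1,f_j\}\ \text{ for } j>s,
\end{equation}
it is
\[
\frac12\left(a^\lambda_{\mu,i}\pm K\,\frac{\prod_{d_j=f_j}(p_j-1)}{\prod_{j>s}p_j}\right).
\]
\item For $V=V_\lambda^\pm$ in all other cases, it is $\frac12a^\lambda_{\mu,i}$.
\end{enumerate}
\end{theoremA}

In the second case, the sign that belongs to $V_\lambda^+$ depends on $w$ and $i$.
It is given by~\eqref{eq:signed} below.

\begin{theoremC}
Let $w\in A_n$ have cycle type $\mu$, and let $V$ be an irreducible representation of $A_n$.
Then $w$ fixes no non-zero vector of $V$ if and only if $(V,\mu)$ is one of the following:
\begin{enumerate}[1.]
\item $(V_{(2,1)}^\pm,(3))$,
\item $(V_{(2,2)}^\pm,(3,1))$,
\item $(V_{(4,4)},(5,3))$,
\item $(V_{(n-1,1)},(n))$, with $n>3$ odd.
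\end{enumerate}
\end{theoremC}

\subsection{Comparison of the Proofs}\label{sec:comparison}
The proof of Theorem~A in~\cite{APV} starts from Frobenius's character formula and has three steps.
It finds the $A_n$-class of each power of $w$ by proving a form of Zolotarev's lemma, factors the resulting Fourier sum over prime powers, and evaluates Gauss and Ramanujan sums to prime power moduli.
We start from the same formula and need none of these steps.
Multiplicities are rational numbers, so the value of their generating polynomial at one primitive root of unity determines its values at the others.
It is then enough to exhibit a rational polynomial that has the right value at $\zeta_m$ and the right zeros.

The proof of Theorem~C in~\cite{APV} uses the classification for $S_n$ in~\cite{elementwise}, an estimate of Swanson, and a computer check for $n<31$.
Ours uses only Theorem~A and the textbook facts in Section~\ref{sec:prelim}.
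The part of Swanson's theorem that it needs is proved directly in Section~\ref{sec:cycles}.

Several ingredients are not new.
Generating polynomials modulo $x^m-1$ are used in~\cite{Stembridge,Swanson}.
The Galois action on the characters of $A_n$ is classical; see for instance~\cite{BN}.
So is the device of isolating one coefficient of a Young symmetrizer.
Passing from cycles to other permutations through Young subgroups is the strategy of Sundaram~\cite{Sundaram} and of~\cite{APV,elementwise}, and Lemmas~\ref{lemma:glue} and~\ref{lemma:choose} adapt steps from the last two papers.
What this article contributes is the product formula in Theorem~\ref{theorem:main}, the rook tours, and the short induction in Section~\ref{sec:general}.
We know of no earlier use of rook tours for this purpose, though we have not consulted Klyachko's original proof.

\section{Preliminaries}\label{sec:prelim}

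\subsection{Representations of Symmetric Groups}
We use the following standard facts; see~\cite[Lecture~4]{FH} and~\cite[Sections~I.5, I.7 and~I.9]{Macdonald}.
\begin{enumerate}[(S1)]
\item $V_{\lambda'}\cong V_\lambda\otimes\sgn$, and $V_{(n-k,1^k)}\cong\bigwedge^kV_{(n-1,1)}$.
The partitions $(n-k,1^k)$, $0\leq k<n$, are called \emph{hooks}.
They are the partitions that do not contain $(2,2)$.
\item Let $S_n$ permute the cells of $\lambda$, and let $R$ and $C$ be the subgroups preserving each row and each column, respectively.
Then $V_\lambda\cong\mathbb C[S_n]Y$, where
\[
Y=\sum_{\kappa\in C,\ \rho\in R}\sgn(\kappa)\,\kappa\rho.
\]
The identity has coefficient $1$ in $Y$.
For $n=2a$, the Specht polynomial $(x_1-x_2)(x_3-x_4)\dotsm(x_{n-1}-x_n)$ generates a copy of $V_{(a,a)}$.
\item For $\alpha\vdash p$, $\beta\vdash q$ and $\lambda\vdash p+q$, let $c^\lambda_{\alpha\beta}=c^\lambda_{\beta\alpha}$ be the multiplicity of $V_\alpha\otimes V_\beta$ in the restriction of $V_\lambda$ to $S_p\times S_q$.
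We have $\alpha\subset\lambda$ if and only if $c^\lambda_{\alpha\beta}>0$ for some $\beta$.
If $\lambda_{i+1}\leq\alpha_i\leq\lambda_i$ for all $i$, one may take $\beta=(q)$ (Pieri's rule).
If $\alpha\subset\lambda=(a,a)$, the only such $\beta$ is $(a-\alpha_2,a-\alpha_1)$.
\end{enumerate}

\subsection{Characters of Alternating Groups}
For an odd positive integer $N$, put $N^*=(-1)^{(N-1)/2}N$.
The map $N\mapsto N^*$ is completely multiplicative.

\begin{theorem}[Frobenius; see {\cite[Section~2.5]{JK}}]\label{theorem:frobenius}
Every irreducible representation of $A_n$ is of the form $V_\lambda$ with $\lambda\neq\lambda'$, or $V_\lambda^\pm$ with $\lambda=\lambda'$.
In the second case, odd permutations interchange the subspaces $V_\lambda^+$ and $V_\lambda^-$ of $V_\lambda$.
If $\delta_\lambda$ is the character of $V_\lambda^+$ minus that of $V_\lambda^-$, and $w\in A_n$ has cycle type $\mu$, then
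\[
\delta_\lambda(w)^2=
\begin{cases}
M^* & \text{if $\mu$ has distinct odd parts and $\lambda=\phi(\mu)$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\subsection{Roots of Unity}
We need two facts from number theory~\cite[Sections~6.3 and~13.2]{IR}.
First, cyclotomic polynomials are irreducible over $\mathbb Q$.
Second, if $p$ is an odd prime and $\xi$ is a primitive $p$th root of unity, then
\begin{equation}\label{eq:gauss}
\Biggl(\,\sum_{b=0}^{p-1}\legendre bp\xi^b\Biggr)^2=p^*,
\end{equation}
where $\legendre bp$ is the Legendre symbol.

\section{A Product Formula for Multiplicities}\label{sec:main}

Fix a self-conjugate partition $\lambda$ and an element $w\in A_n$ of cycle type $\mu$.
Let $\Delta_i$ be the multiplicity of $\zeta_m^i$ as an eigenvalue of $w$ in $V_\lambda^+$, minus its multiplicity in $V_\lambda^-$.
The multiplicity in $V_\lambda^\pm$ is then $\frac12(a^\lambda_{\mu,i}\pm\Delta_i)$.
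Put
\[
D(x)=\sum_{i=0}^{m-1}\Delta_ix^i\in\mathbb Z[x],
\qquad\text{so that}\qquad
D(\zeta_m^l)=\delta_\lambda(w^l)\ \text{ for all } l.
\]

\begin{theorem}\label{theorem:main}
If $\mu$ has distinct odd parts and $\lambda=\phi(\mu)$, then for some $\eta\in\{1,-1\}$,
\begin{equation}\label{eq:product}
D(x)\equiv\eta K\prod_{j=1}^rF_j(x^{m/p_j})\pmod{x^m-1},
\end{equation}
where
\[
F_j(x)=\sum_{b=0}^{p_j-1}\legendre b{p_j}x^b\ \text{ for } j\leq s,
\qquad
F_j(x)=1-\frac1{p_j}\sum_{b=0}^{p_j-1}x^b\ \text{ for } j>s.
\]
Otherwise $D=0$.
\end{theorem}

\begin{example}
For $\mu=(15,9,3)$ we have $m=45$ and $K=9$, so
\[
D(x)\equiv\pm3\,(x^9-x^{18}-x^{27}+x^{36})(2-x^{15}-x^{30})\pmod{x^{45}-1}.
\]
This displays all the $\Delta_i$ at once, including the values $|\Delta_3|=3$ and $|\Delta_9|=6$ found in~\cite{APV}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $\gcd(l,m)>1$, some cycle of $w$ breaks into several cycles of equal length in $w^l$, so $\delta_\lambda(w^l)=0$.
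Thus $D$ vanishes at the non-primitive $m$th roots of unity.
If $\gcd(l,m)=1$, then $w^l$ has cycle type $\mu$.
So unless $\mu$ has distinct odd parts and $\lambda=\phi(\mu)$, the polynomial $D$ vanishes at the primitive roots too, and $D=0$.

Suppose now that $\lambda=\phi(\mu)$, and let $P(x)=K\prod_jF_j(x^{m/p_j})\in\mathbb Q[x]$.
Since $F_j(1)=0$ for every $j$, $P$ also vanishes at the non-primitive $m$th roots of unity.
At $x=\zeta_m$ the factors with $j>s$ equal $1$, so~\eqref{eq:gauss} and Theorem~\ref{theorem:frobenius} give
\[
P(\zeta_m)^2=K^2p_1^*\dotsm p_s^*=M^*=D(\zeta_m)^2.
\]
Hence $\eta=\delta_\lambda(w)/P(\zeta_m)$ is $\pm1$.
The rational polynomial $D-\eta P$ vanishes at $\zeta_m$, and therefore at every primitive $m$th root of unity.
It vanishes at the non-primitive ones as well, so it is divisible by $x^m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The first case is immediate, and for the others we only have to read off the coefficients in~\eqref{eq:product}.
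The exponents on the right are $\sum_jb_jm/p_j$ with $0\leq b_j<p_j$.
Such an exponent is congruent to $i$ modulo $m$ if and only if
\[
b_j\,m/p_j\equiv i\pmod{p_j^{f_j}}\qquad\text{for every } j.
\]
If $d_j<f_j-1$ for some $j$, there is no solution, and $\Delta_i=0$.
Otherwise there is exactly one solution, in which $b_j=0$ precisely when $d_j=f_j$, and
\begin{equation}\label{eq:signed}
\Delta_i=\eta K\prod_{j\leq s}\legendre{b_j}{p_j}
\prod_{\substack{j>s\\ b_j=0}}\Bigl(1-\frac1{p_j}\Bigr)
\prod_{\substack{j>s\\ b_j\neq0}}\Bigl(-\frac1{p_j}\Bigr).
\end{equation}
So $\Delta_i\neq0$ exactly when~\eqref{eq:support} holds, and then
\[
|\Delta_i|=K\,\frac{\prod_{d_j=f_j}(p_j-1)}{\prod_{j>s}p_j}.\qedhere
\]
\end{proof}

\begin{remark}
By~\eqref{eq:gauss}, formula~\eqref{eq:signed} is the signed formula of~\cite[Theorem~3.1]{APV}, up to a sign that does not depend on $i$ and so affects only the labelling of $V_\lambda^\pm$.
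\end{remark}

When $\lambda=\phi(\mu)$ we have $r\geq1$, because $n\geq2$.
Thus~\eqref{eq:signed} gives the following.

\begin{corollary}\label{corollary:zero}
We have $|\Delta_i|<\sqrt M$ for all $i$.
Moreover, $\Delta_0=0$ unless $\mu$ has distinct odd parts, $\lambda=\phi(\mu)$, and $M$ is a square.
\end{corollary}

\section{Existence of Invariant Vectors}\label{sec:invariant}

We now prove Theorem~C, treating hooks first, then $n$-cycles, and then the general case.

For $w\in A_n$ and $\lambda\vdash n$, call $(w,\lambda)$ \emph{good} if $w$ fixes a non-zero vector in every irreducible $A_n$-constituent of $V_\lambda$.
We allow $n=1$, where the only pair is good.
Replacing $\lambda$ by $\lambda'$ does not affect goodness.
By Corollary~\ref{corollary:zero}, a non-zero fixed vector in $V_\lambda$ is enough for goodness, except possibly when $\lambda=\phi(\mu)$ and $M$ is a square.

\subsection{Hooks}

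\begin{lemma}\label{lemma:hook}
Let $w\in A_n$ and $\lambda=(n-k,1^k)$.
Then $(w,\lambda)$ is good unless $w$ is an $n$-cycle and $k\in\{1,n-2\}$.
\end{lemma}

\begin{proof}
Let $n\geq2$.
The eigenvalues of $w$ in $V_{(n-1,1)}$ are obtained by listing the $\mu_j$th roots of unity for each part $\mu_j$, and deleting one $1$.
Since $w$ is even, $-1$ occurs an even number of times.
So the entries other than $1$ can be grouped into pairs $z,z^{-1}$.
By (S1), the dimension of the fixed space in $V_\lambda$ is the number of ways to choose $k$ entries with product $1$.

If $w$ has at least two cycles, the list contains a $1$.
For every $k$, we can then choose $k$ entries made up of whole pairs and $1$s.

If $w$ is an $n$-cycle, then $n=2a+1$, and the pairs are $\zeta_n^{\pm j}$ for $1\leq j\leq a$.
For even $k$, choose any $k/2$ pairs.
For odd $k$ with $3\leq k\leq n-4$, choose $\zeta_n,\zeta_n^2,\zeta_n^{-3}$ and $(k-3)/2$ of the $a-3$ pairs with $j\geq4$.

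Finally, suppose that $\lambda=\phi(\mu)$ and $M$ is a square.
As $\lambda$ is a hook, $\mu=(n)$ and $k=a$.
Thus $n$ is an odd square, so $a$ is even and $a\geq4$.
The fixed space in $V_\lambda$ has dimension at least $\binom a{a/2}\geq a>\sqrt n>|\Delta_0|$.
Hence both $V_\lambda^+$ and $V_\lambda^-$ contain non-zero fixed vectors.
\end{proof}

\subsection{Long Cycles and Rook Tours}\label{sec:cycles}

\begin{definition}
A \emph{rook tour} of $\lambda\vdash n$ is an $n$-cycle $w$ on the cells of $\lambda$ such that every step $u\to wu$ is \emph{horizontal} (within a row) or \emph{vertical} (within a column).
The cells $u$ and $wu$ need not be adjacent.
Let $H$ be the set of cells at which a horizontal step starts.
The tour is \emph{aperiodic} if $w^lH=H$ only when $w^l=1$.
\end{definition}

\begin{lemma}\label{lemma:rook}
If $w$ is an aperiodic rook tour of $\lambda$, then every $n$th root of unity is an eigenvalue of $w$ in $V_\lambda$.
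\end{lemma}

\begin{proof}
We use (S2).
An element of $CR$ sends two distinct cells of the same row to different columns.
Suppose that $w^l\in CR$ and $u\in H$.
As $u$ and $wu$ share a row, $w^lu$ and $w(w^lu)$ lie in different columns.
The step from $w^lu$ is therefore not vertical, so $w^lu\in H$.
Thus $w^lH=H$, and $w^l=1$.

So the identity is the only power of $w$ that occurs in $Y$.
If $z^n=1$, the identity then has coefficient $1$ in
\[
v=\sum_{l=0}^{n-1}z^{-l}w^lY\in\mathbb C[S_n]Y.
\]
Hence $v\neq0$, and clearly $wv=zv$.
\end{proof}

\begin{lemma}\label{lemma:tour}
If $\lambda$ is not a hook, and neither $\lambda$ nor $\lambda'$ has the form $(a,a)$, then $\lambda$ has an aperiodic rook tour.
\end{lemma}

\begin{example}
Here are the tours that the proof gives for $(4,3,2,1)$ and $(3,3,3)$, with the cells numbered in the order visited.
\[
\begin{ytableau}1&2&4&3\\6&7&5\\9&8\\10\end{ytableau}
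\qquad\qquad
\begin{ytableau}1&2&3\\6&7&5\\9&8&4\end{ytableau}
\]
\end{example}

\begin{proof}[Proof of Lemma~\ref{lemma:tour}]
The transpose of an aperiodic tour is an aperiodic tour, so we may assume that $\lambda_2\geq\lambda_2'$.
Let $\lambda$ have $h$ rows, of which $t=\lambda_2'\geq2$ have more than one cell.
Define column numbers $c_0,\dotsc,c_h$ as follows.
Put $c_0=1$ and $c_1=\lambda_2$, let $c_2,\dotsc,c_t$ alternate between $1$ and $2$ so as to end with $c_t=1$, and put $c_i=1$ for $i>t$.
We have $c_1\neq c_2$, because $\lambda_2=2$ forces $t=2$.
So for $1\leq i\leq t$, row $i$ has distinct cells in columns $c_{i-1}$ and $c_i$.

Visit the rows from top to bottom.
Enter row $i$ in column $c_{i-1}$, pass through all its cells, and leave it in column $c_i$.
From the last row, return to the cell $(1,1)$.
This is a rook tour $w$, and its vertical steps cut it into arcs with $\lambda_1,\dotsc,\lambda_h$ cells, in this cyclic order.
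A non-trivial power of $w$ that preserves $H$ rotates these arcs non-trivially.
It takes some arc $i>1$ to arc $1$, and so takes arc $i-1$ to arc $h$.
Then $\lambda_h=\lambda_{i-1}\geq\lambda_i=\lambda_1$.
Thus the tour is aperiodic unless $\lambda$ is a rectangle.

If $\lambda$ is a rectangle $(a^t)$, then $a\geq t\geq3$.
Since $c_2,c_3\leq2$, the cell $(3,a)$ is neither the first nor the last to be visited in its row.
Skip it there, and visit it between $(1,a)$ and $(2,a)$ instead.
In the new tour, $(1,a)$ is the only cell followed by two consecutive vertical steps.
A power of this tour that preserves $H$ must fix $(1,a)$, and so is trivial.
\end{proof}

The next statement is the part of Swanson's theorem~\cite{Swanson} that we need.

\begin{theorem}\label{theorem:cycle}
If $\lambda\vdash n$ is not a hook, an $n$-cycle $w$ has the eigenvalue $1$ in $V_\lambda$.
If $n$ is even, it also has the eigenvalue $-1$.
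If $n$ is odd, $(w,\lambda)$ is good.
\end{theorem}

\begin{proof}
All $n$-cycles are conjugate in $S_n$, so Lemmas~\ref{lemma:rook} and~\ref{lemma:tour} supply the eigenvalues unless $\lambda$ or $\lambda'$ is $(a,a)$ with $a\geq2$.
For $\lambda=(a,a)$, let $f$ be the polynomial in (S2), and take $w=(1\,2\,\dotsm\,n)$.
Then $w^2f=f$.
Also, $wf$ is not a multiple of $f$, since $x_1-x_2$ does not divide it.
So $f\pm wf$ are eigenvectors with eigenvalues $\pm1$.
Tensoring with $\sgn$ gives both eigenvalues for the conjugate shape.
The last assertion follows because $\phi((n))$ is a hook, and so differs from $\lambda$.
\end{proof}

\subsection{The General Case}\label{sec:general}

\begin{lemma}\label{lemma:glue}
Let $w=(x,y)\in A_p\times A_q$ with $p+q=n$.
If $(x,\alpha)$ and $(y,\beta)$ are good and $c^\lambda_{\alpha\beta}>0$, then $(w,\lambda)$ is good.
\end{lemma}

\begin{proof}
Let $W\subset V_\lambda$ be an $(S_p\times S_q)$-subrepresentation isomorphic to $V_\alpha\otimes V_\beta$.
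By hypothesis, $w$ fixes a non-zero vector in every irreducible $(A_p\times A_q)$-constituent of $W$.
So it is enough to show that $W$ has non-zero projection to each $A_n$-constituent of $V_\lambda$.
This is clear if $\lambda\neq\lambda'$.
If $\lambda=\lambda'$, then $n\geq3$, so $S_p\times S_q$ contains an odd permutation.
This permutation preserves $W$ and interchanges $V_\lambda^+$ and $V_\lambda^-$, so $W$ is contained in neither.
\end{proof}

\begin{lemma}\label{lemma:choose}
Suppose that $\lambda\vdash n$ is neither a hook nor $(2,2)$, and let $y\in A_q$ be a $q$-cycle, with $q\leq n$ odd.
Then $(y,\beta)$ is good for some $\beta\vdash q$ contained in $\lambda$.
\end{lemma}

\begin{proof}
Some row or column of $\lambda$ has at least three cells, so for $q\leq3$ we can take $\beta=(q)$ or $(1^q)$.
For $q\geq5$, take any $\beta\vdash q$ with $(2,2)\subset\beta\subset\lambda$, and apply Theorem~\ref{theorem:cycle}.
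\end{proof}

\begin{proof}[Proof of Theorem~C]
We first confirm the exceptions.
An $n$-cycle fixes no non-zero vector of $V_{(n-1,1)}$, which gives the first and the fourth.
The representations $V_{(2,2)}^\pm$ are the non-trivial linear characters of $A_4$, and they take the value $1$ at all elements except the $3$-cycles.
This settles $\lambda=(2,2)$ completely.
By (S3), the restriction of $V_{(4,4)}$ to $S_5\times S_3$ is
\[
(V_{(4,1)}\otimes V_{(3)})\oplus(V_{(3,2)}\otimes V_{(2,1)}).
\]
If $\mu=(5,3)$, both cycles of $w$ are powers of $w$.
The $5$-cycle fixes no non-zero vector of the first summand, and the $3$-cycle fixes none of the second.
This gives the third exception.

We show by induction on $n$ that all other pairs $(w,\lambda)$ are good.
By Lemma~\ref{lemma:hook} and Theorem~\ref{theorem:cycle}, we may assume that $\lambda$ is neither a hook nor $(2,2)$, and that $\mu$ has at least two parts.
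If $\mu=(p,q)$, then $p$ and $q$ have the same parity, and we write $x$ and $y$ for the $p$-cycle and the $q$-cycle of $w$.

\smallskip
\emph{Case 1: $\mu=(p,p)$.}
Here $w$ is the square of an $n$-cycle, so it fixes a non-zero vector of $V_\lambda$ by Theorem~\ref{theorem:cycle}.
This suffices, as the parts of $\mu$ are not distinct.

\smallskip
\emph{Case 2: $\mu=(p,q)$, with $p>q$ both even.}
As $p\geq4$, we can choose $\alpha\vdash p$ with $(2,2)\subset\alpha\subset\lambda$, and then $\beta$ with $c^\lambda_{\alpha\beta}>0$.
The permutation $y^2\in A_q$ has cycle type $(q/2,q/2)$, so by induction it fixes a non-zero vector of $V_\beta$.
Hence $y$ has the eigenvalue $1$ or $-1$ in $V_\beta$.
By Theorem~\ref{theorem:cycle}, $x$ has the same eigenvalue in $V_\alpha$.
So $w$ fixes a non-zero vector of $V_\alpha\otimes V_\beta\subset V_\lambda$.
This suffices, as the parts of $\mu$ are not odd.

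\smallskip
\emph{Case 3: $\mu=(p,q)$, with $p>q$ both odd.}
We may assume that $\lambda_1\geq\lambda_1'$.
It is enough to find $\alpha$ and $\beta$ as in Lemma~\ref{lemma:glue}.

If $\lambda_1<p-1$, take $\beta$ from Lemma~\ref{lemma:choose} and any $\alpha$ with $c^\lambda_{\alpha\beta}>0$.
Since $\alpha\subset\lambda$, it is neither $(p-1,1)$ nor its conjugate, so $(x,\alpha)$ is good by induction.

If $\lambda_1\geq p-1$, let $\gamma\subset\lambda$ be the union of the diagrams $(\lambda_2,\lambda_3,\dotsc)$ and $(2,2)$.
Since $\lambda_2\geq2$,
\[
|\gamma|\leq n-\lambda_1+2\leq q+3\leq p+1,
\]
and the first inequality is strict unless $\lambda_3=0$.
If $|\gamma|\leq p$, choose $\alpha\vdash p$ with $\gamma\subset\alpha\subset\lambda$.
Then $(x,\alpha)$ is good by Theorem~\ref{theorem:cycle}, and Pieri's rule allows $\beta=(q)$.
Otherwise equality holds throughout, so $p=q+2$ and $\lambda=(q+1,q+1)$.
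The values $q=1$ and $q=3$ give the second and third exceptions.
For $q\geq5$, (S3) allows $\alpha=(q-1,3)$ and $\beta=(q-2,2)$, and Theorem~\ref{theorem:cycle} applies to both.

\smallskip
\emph{Case 4: $\mu$ has at least three parts.}
If all parts are even, there are at least four.
Let $y$ consist of two cycles of $w$, and $x$ of the rest.
By induction all pairs $(x,\alpha)$ and $(y,\beta)$ are good, so Lemma~\ref{lemma:glue} applies.

Otherwise choose an odd part $q$ as follows.
If $3$ occurs exactly once in $\mu$, take $q=3$.
If not, take any odd part, different from $3$ if possible.
At least two parts remain, and they form neither $(3,1)$ nor $(5,3)$.
Let $y$ be a $q$-cycle of $w$, and let $x\in A_{n-q}$ consist of the other cycles.
By induction, $(x,\alpha)$ is good for every $\alpha\vdash n-q$.
Take $\beta$ from Lemma~\ref{lemma:choose} and any $\alpha$ with $c^\lambda_{\alpha\beta}>0$, and apply Lemma~\ref{lemma:glue}.
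\end{proof}

\begin{thebibliography}{99}

\bibitem{APV}
Amrutha P, A.~Prasad and Velmurugan S,
\emph{Cyclic characters of alternating groups},
arXiv:2403.05109 (2024).

\bibitem{elementwise}
Amrutha P, A.~Prasad and Velmurugan S,
\emph{Existence of elementwise invariant vectors in representations of symmetric groups},
Algebr. Comb. \textbf{7} (2024), 915--929.

\bibitem{BN}
O.~Brunat and R.~Nath,
\emph{The Navarro conjecture for the alternating groups},
Algebra Number Theory \textbf{15} (2021), 821--862.

\bibitem{FH}
W.~Fulton and J.~Harris,
\emph{Representation Theory: A First Course},
Springer, 1991.

\bibitem{IR}
K.~Ireland and M.~Rosen,
\emph{A Classical Introduction to Modern Number Theory},
2nd ed., Springer, 1990.

\bibitem{JK}
G.~James and A.~Kerber,
\emph{The Representation Theory of the Symmetric Group},
Addison-Wesley, 1981.

\bibitem{Klyachko}
A.~A.~Klyachko,
\emph{Lie elements in the tensor algebra},
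Sibirsk. Mat. Zh. \textbf{15} (1974), 1296--1304.

\bibitem{Macdonald}
I.~G.~Macdonald,
\emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Staroletov}
A.~Staroletov,
\emph{On eigenvalues of permutations in irreducible representations of symmetric and alternating groups},
arXiv:2501.17571 (2025).

\bibitem{Stembridge}
J.~R.~Stembridge,
\emph{On the eigenvalues of representations of reflection groups and wreath products},
Pacific J. Math. \textbf{140} (1989), 353--396.

\bibitem{Sundaram}
S.~Sundaram,
\emph{On conjugacy classes of $S_n$ containing all irreducibles},
Israel J. Math. \textbf{225} (2018), 321--342.

\bibitem{Swanson}
J.~P.~Swanson,
\emph{On the existence of tableaux with given modular major index},
Algebr. Comb. \textbf{1} (2018), 3--21.

\bibitem{Velmurugan}
Velmurugan S,
\emph{On minimal polynomials of elements in symmetric and alternating groups},
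Electron. J. Combin. \textbf{33}(2) (2026), P2.51.

\bibitem{YS}
N.~Yang and A.~Staroletov,
\emph{The minimal polynomials of powers of cycles in the ordinary representations of symmetric and alternating groups},
J. Algebra Appl. \textbf{20} (2021); arXiv:1911.06049.

\end{thebibliography}

\end{document}
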